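\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\def\E{{\mathbb{E}}}
\def\G{{\mathbb{G}}}
\def\cN{{\mathcal{N}}}
\def\RW{{\mathrm{RW}}}
\def\tr{{\mathrm{tr}}}

\begin{document}
\begin{center}
{\large\bf On the Non-Backtracking Spectral Edge of Sparse Graphs:\\ an Alon--Boppana Theorem for Every Local Limit}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine the radius of the bulk of the non-backtracking spectrum for every locally convergent sequence of graphs with bounded degree moments, in terms of the critical bias of random walk on the covering tree and the cogrowth. This gives sharp Alon--Boppana bounds for graphs of given average degree and for all covers of a fixed graph. We also show that the bound suggested by the Perron eigenvalue alone is false, at every girth.
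\end{abstract}

\section{Introduction}

All graphs are simple and locally finite, and $d_x$ is the degree of $x$. A walk $x_0x_1\cdots x_j$ is {\it non-backtracking} if $x_{i-1}\ne x_{i+1}$ for all $i$. The {\it non-backtracking matrix} $B=B_G$ of a graph $G$ is indexed by its directed edges:
\[
B\big((x,y),(y',z)\big)=\mathbf 1_{\{y=y',\ z\ne x\}} .
\]
For finite $G$, list its eigenvalues with multiplicity as $|z_1(G)|\ge |z_2(G)|\ge\cdots$. Let $\rho(G)=|z_1(G)|$ be the Perron eigenvalue, and put
\[
\cN(G,r)=\#\{i:\ |z_i(G)|>r\}.
\]
For any graph $G$, define the {\it cogrowth} by
\[
\gamma(G)=\sup\{\rho(K):\ K\text{ a finite subgraph of }G\}.
\]
If $G$ is connected, $\widetilde G$ denotes its universal covering tree, whose vertices are the non-backtracking walks from a fixed vertex.

Let $T$ be a rooted tree and let $|x|$ be the distance to the root. The {\it $\lambda$-biased random walk} $\RW_\lambda$ moves from a non-root vertex $x$ to its parent with probability $\lambda/(\lambda+d_x-1)$, and to each child with probability $1/(\lambda+d_x-1)$. From the root it moves to a uniform neighbour. For infinite $T$ there is a critical value $\lambda_c(T)$ such that the walk is transient below it and recurrent above it. Lyons \cite{L90} proved that
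\begin{equation}\label{e:lyons}
\lambda_c(T)=\frac1{p_c(T)}=\inf\Big\{\lambda>0:\ \inf_\Pi\sum_{x\in\Pi}\lambda^{-|x|}=0\Big\},
\end{equation}
where $p_c$ is the percolation threshold and $\Pi$ runs over the finite sets separating the root from infinity. A finite tree counts as recurrent and has $\lambda_c=0$.

\medskip

A connected $d$-regular graph is Ramanujan exactly when $B$ has no eigenvalue with modulus strictly between $\sqrt{d-1}$ and $d-1$. For irregular graphs, Stark and Terras \cite{ST} proposed the {\it graph Riemann hypothesis}: no eigenvalue has modulus strictly between $\sqrt{\rho(G)}$ and $\rho(G)$. Angel, Friedman and Hoory \cite{AFH} supported this choice by showing that $\sqrt{\rho(G)}$ is the spectral radius of $B$ on the covering tree. One then wants an Alon--Boppana theorem, saying that large finite graphs cannot do better than the square root. The classical proofs do not apply, because $B$ is not normal and approximate eigenvectors need not produce eigenvalues.

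Bordenave, Lelarge and Massouli\'e \cite[Section 2.2]{BLM} looked for such a theorem on general graphs and obtained a bound on the singular values of powers of $B$. For Erd\H{o}s--R\'enyi graphs of mean degree $\alpha>1$ they proved $|z_2|\le\sqrt\alpha+o(1)$ and conjectured the matching lower bound. McKenzie \cite{McK} recently proved that conjecture. He showed that $|z_k|\ge\sqrt\kappa-o(1)$ for fixed $k$ if the degrees have a bounded exponential moment and the graphs converge locally to a unimodular Galton--Watson tree with mean offspring $\kappa>1$. See \cite{CZ,BZ} for lower bounds in directed random models.

This paper treats arbitrary local limits. No independence is assumed, short cycles are allowed, and we obtain matching lower and upper bounds.

\medskip

Consider finite graphs $G_n$ with $v_n$ vertices such that
\begin{equation}\label{e:M}
\sup_n\frac1{v_n}\sum_{x\in V(G_n)}d_x^{\,p}<\infty\qquad\text{for every }p\ge1 .
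\end{equation}
They {\it converge locally} to a random connected rooted graph $(G,o)$ if the ball of each fixed radius around a uniform vertex of $G_n$ converges in law to the corresponding ball around $o$. Our main result identifies the radius of the bulk of the spectrum.

\begin{thm}\label{thm1}
Let $(G_n)$ satisfy \eqref{e:M} and converge locally to $(G,o)$. Put
\[
r_*=\operatorname{ess\,sup}\ \max\Big\{1,\ \sqrt{\lambda_c(\widetilde G)},\ \gamma(G)\Big\}\in[1,\infty].
\]

\noindent{\bf (i)} If $1\le r<r_*$, then $\liminf_{n}\cN(G_n,r)/v_n>0$.

\smallskip
\noindent{\bf (ii)} If $r>r_*$, then $\lim_n\cN(G_n,r)/v_n=0$.
\end{thm}

A unimodular Galton--Watson tree has $\lambda_c=\kappa$ on survival \cite{L90}, so (i) contains McKenzie's bound. The theorem shows that the bulk radius, when larger than $1$, depends only on the local limit. This fails for general sparse non-negative matrices. For instance, take a long row of pairs of vertices, with all four arcs from each pair to the next. The adjacency matrix is nilpotent, but after the row is closed into a ring, half of the eigenvalues have modulus $2$.

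The next statement does not refer to a limit.

\begin{thm}\label{thm2}
{\bf (i)} Let $(G_n)$ satisfy \eqref{e:M} and let $r\ge1$. If $\cN(G_n,r)=o(v_n)$, then for every $\lambda>r^2$ one can delete $o(v_n)$ edges of $G_n$ so that the Perron eigenvalue becomes smaller than $\lambda$. In particular, if all $G_n$ have average degree at least $d>2$, then
\[
\liminf_n\cN(G_n,r)/v_n>0\qquad\text{for every }r<\sqrt{d-1}.
\]

\noindent{\bf (ii)} Let $X$ be a finite connected graph of minimum degree at least $2$ which is not a cycle. For every $r<\sqrt{\rho(X)}$ there is $c>0$ such that every finite cover $Y$ of $X$ satisfies
\[
\cN(Y,r)\ge c\,|V(Y)| .
\]
A sequence of covers $G_n$ has $\cN(G_n,r)=o(v_n)$ for all $r>\sqrt{\rho(X)}$ if and only if, for each $\ell$, it has $o(v_n)$ cycles of length $\ell$.
\end{thm}

Thus, for fixed $k$ and $v_n\to\infty$, we have $|z_k|\ge\sqrt{d-1}-o(1)$ in case (i) and $|z_k|\ge\sqrt{\rho(X)}-o(1)$ in case (ii). Both constants are optimal, by Theorem \ref{thm1}(ii) applied to regular graphs and to covers of growing girth. Every cover has $\rho(Y)=\rho(X)$, so the graph Riemann hypothesis is best possible among the covers of any such $X$. Part (ii) also matches Bordenave's upper bound $\sqrt{\rho(X)}+o(1)$ for the new eigenvalues of random lifts \cite{Bor}.

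For regular graphs, these statements reduce through the Ihara--Bass formula to known facts: the Alon--Boppana--Serre theorem, Grigorchuk's cogrowth formula \cite{Gri}, and the theorem of Ab\'ert, Glasner and Vir\'ag \cite{AGV}. The strict cogrowth inequality behind the last assertion of (ii) is a case of results in \cite{AGV,GL}. We include a short proof of it.

Some condition on the degrees is needed. Join one new vertex to all vertices of a large cubic graph. The average degree tends to $5$, while by the Ihara--Bass formula all but at most four eigenvalues have modulus at most $\sqrt3<2$.

\medskip

Our starting point is the method of Shi, Sidoravicius, Song, Wang and Xiang \cite{SSSWX}. They bound the spectral radius of $\RW_\lambda$ on a regular graph by carrying a radial function over from the covering tree. Here the radial function is $\lambda^{-|x|/2}$. On the covering tree of any graph, it conjugates the Bethe Hessian to the generator of $\RW_\lambda$, and it is the Green function exactly when that walk is recurrent. To pass from this to eigenvalues, we bound the log-determinant of the Bethe Hessian by that of the local limit, a step due to McKenzie \cite{McK}. The further ingredients are an edge-by-edge formula for the limit that holds without independence, a percolation argument for graphs with cycles, and a counting lemma which also yields the upper bound. The proofs use compactness and give no rate of convergence.

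Section \ref{s:proofs} contains the proofs of Theorems \ref{thm1} and \ref{thm2}. In Section \ref{s:bouquet} we construct graphs of arbitrary girth with $\rho$ close to any given value and $|z_2|$ close to $1$. Hence the inequality $|z_2|\ge\sqrt\rho-o(1)$ does not hold for all large graphs.

\section{Proofs of Theorem \ref{thm1} and Theorem \ref{thm2}}\label{s:proofs}

Write $|\omega|$ for the length of a walk $\omega$, and $A_j(x,y)$ for the number of non-backtracking walks of length $j$ from $x$ to $y$. For $0<u<1$ let
\[
R_u(x,y)=\sum_{j\ge0}A_j(x,y)\,u^j .
\]
A superscript indicates the graph when necessary. The first lemma cuts walks at their highest vertex, a device familiar from generalized colouring numbers \cite{KY}. Given a function $\psi$ on the vertices, call a non-backtracking walk $x_0\cdots x_j$ {\it rising} if $\psi(x_i)\le\psi(x_j)$ for all $i$.

\begin{lem}\label{l:rise}
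{\bf (i)} Let $s>1$ and let $K$ be a finite graph with $\rho(K)<s$. There is a function $\psi$ for which at most $2s^j$ rising walks of length $j$ start at any given vertex, for every $j\ge0$.

\noindent{\bf (ii)} If $r\ge1$ and $\gamma(G)\le r$, then $A_j(x,y)\le4(j+1)r^j$ for all $x,y,j$.
\end{lem}

\begin{proof}
(i) Let $\psi(x)$ be the sum of $s^{-|\omega|}$ over all non-backtracking walks from $x$. It is finite because $\rho(K)<s$. For $x\sim y$, let $h(x,y)$ be the same sum over the walks from $y$ that do not begin with a step to $x$. Then
\[
\psi(y)=h(x,y)+s^{-1}h(y,x),\qquad \psi(x)=h(y,x)+s^{-1}h(x,y).
\]
So $\psi(y)\ge\psi(x)$ implies $h(x,y)\ge h(y,x)$, and hence $h(x,y)\ge\psi(y)/2$. For $j\ge1$, summing over non-backtracking walks from $x_0$,
\[
\psi(x_0)\ge\sum_{x_0x_1\cdots x_j}s^{-j}h(x_{j-1},x_j).
\]
Each rising walk contributes at least $s^{-j}\psi(x_0)/2$, which proves (i).

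(ii) Apply (i) to the ball of radius $j$ around $x$, with any $s>r$. Cut a walk from $x$ to $y$ at a maximum of $\psi$. This gives a rising walk from $x$ and a rising walk from $y$, of total length $j$. Hence $A_j(x,y)\le4(j+1)s^j$. Let $s\downarrow r$.
\end{proof}

\begin{lem}\label{l:lolli}
Let $S_\ell$ be the set of vertices lying on a cycle of length $\ell$. For every vertex $x$ and $0<u<1$,
\[
\sum_{y\in S_\ell}R_{u^2}(x,y)\le\frac{2u^{-\ell}}{1-u^2}\,R_u(x,x).
\]
\end{lem}

\begin{proof}
Root the covering tree above $x$. The left side is the sum of $u^{2|\tilde y|}$ over the vertices $\tilde y$ above $S_\ell$. Each of them lies on a bi-infinite line covering an $\ell$-cycle. A line at distance $a$ from the root contributes at most $2u^{2a}/(1-u^2)$.

Let $\alpha$ be the projection of the shortest path from the root to such a line. Follow $\alpha$, go once round the cycle, and return along $\alpha$. The last edge of $\alpha$ is not on the cycle, so this is a non-backtracking walk from $x$ to $x$ of length $2a+\ell$. It determines $\alpha$ and the cycle, and therefore the line. Thus the sum of $u^{2a+\ell}$ over all lines is at most $R_u(x,x)$.
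\end{proof}

Let $A$ be the adjacency matrix and $D$ the diagonal matrix of degrees. For an edge $e=\{x,y\}$, let $M_e(u)$ be the matrix
\[
M(u)=\frac1{1-u^2}\begin{pmatrix}u^2&-u\\-u&u^2\end{pmatrix}
\]
placed in the rows and columns $x,y$. The (normalized) {\it Bethe Hessian} is
\[
H_u=I+\sum_eM_e(u)=I+\frac{u^2}{1-u^2}D-\frac u{1-u^2}A .
\]
We use the weighted Ihara--Bass formula \cite{WF}. Give the edges of a finite graph weights $t_e\in(-1,1)$, and let $\mathbf t$ be the diagonal matrix with entry $t_e$ at both orientations of $e$. Then
\begin{equation}\label{e:IB}
\det(I-\mathbf tB)=\prod_e(1-t_e^2)\cdot\det\Big(I+\sum_eM_e(t_e)\Big).
\end{equation}
For $\eta\ge0$, define the Green function of $H_u+\eta(I+D)$ as a sum over all walks, backtracking or not:
\begin{equation}\label{e:green}
\G_{u,\eta}(x,y)=\sum_{j\ge0}\ \sum_{x=x_0\sim\cdots\sim x_j=y}\Big(\frac u{1-u^2}\Big)^j\prod_{i=0}^j\frac1{H_u(x_i,x_i)+\eta(1+d_{x_i})} .
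\end{equation}
As $\eta\downarrow0$ it increases to $\G_u:=\G_{u,0}$. The next lemma is where the biased walk enters. Its proof is in Appendix \ref{s:app}.

\begin{lem}\label{l:green}
Let $G$ be connected, $0<u<1$ and $\lambda=u^{-2}$.

\noindent{\bf (i)} We have $\G_u\le R_u$, with equality if $\RW_\lambda$ is recurrent on $\widetilde G$.

\noindent{\bf (ii)} If $G$ is a tree, then $0<\G_u(x,x)\le1$, and $\G_u(x,x)<1$ if and only if $\RW_\lambda$ is transient.

\noindent{\bf (iii)} Suppose that $R_u$ is finite. Then $H_uR_u=I$. For every finite vertex set $U$, the principal submatrix $H_u|_U$ is positive definite. For $\eta\ge0$, the inverse of $(H_u+\eta(I+D))|_U$ increases entrywise to $\G_{u,\eta}$ as $U\uparrow V(G)$.
\end{lem}

We recall some standard facts about a local limit $(G,o)$; see \cite{AL}. It satisfies the mass transport principle: $\E\sum_xf(G,o,x)=\E\sum_xf(G,x,o)$ for $f\ge0$. A property that holds almost surely at the root holds almost surely at every vertex. The functional $\tau(Z)=\E\,Z(o,o)$ is a trace on uniformly bounded operators defined equivariantly from $G$. Under \eqref{e:M}, every sequence has a locally convergent subsequence \cite{BLS}, any $o(v_n)$ vertices meet $o(v_n)$ edges, and the average degree of a convergent sequence tends to $\bar d:=\E\,d_o$.

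Write $B_n=B_{G_n}$ and let $\|\cdot\|_p$ be the Schatten norm. Up to a permutation of its columns, $B_n$ is block diagonal, with a block $\mathbf 1\mathbf 1^\top-I$ of size $d_x$ for each vertex $x$. So $\|B_n\|_p^p\le\sum_x(d_x^p+d_x)$. By the inequalities of Weyl and H\"older, for each fixed $j$,
\begin{equation}\label{e:HS}
\sum_i|z_i(G_n)|^{2j}\le\|B_n^j\|_2^2\le\|B_n\|_{2j}^{2j}=O(v_n).
\end{equation}

\subsection{Proof of Theorem \ref{thm1} part (i)}

Let $r\ge1$ and suppose that $\cN(G_n,r)=o(v_n)$ along a subsequence, to which we pass. We show in five steps that $r_*\le r$.

\medskip
\noindent{\bf Step 1.} Almost surely $\gamma(G)\le r$, and the determinant is bounded below.

Put $N_j=\E\sum_{y\sim o}B^j((o,y),(o,y))$. The directed edges leaving a vertex set $U$ contribute at most $(\sum_{x\in U}d_x)^{1/2}\|B_n^j\|_2$ to $\tr\,B_n^j$. By \eqref{e:M} and \eqref{e:HS} this gives uniform integrability, so $v_n^{-1}\tr\,B_n^j\to N_j$. By Cauchy--Schwarz and \eqref{e:HS}, the eigenvalues of modulus greater than $r$ contribute $o(v_n)$ to this trace. Hence
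\begin{equation}\label{e:mom}
\frac1{v_n}\sum_{|z_i|\le r}z_i^{\,j}\longrightarrow N_j,\qquad N_j\le\bar d\,r^j .
\end{equation}

For every directed edge $e$ we have $B^{kj}(e,e)\ge B^j(e,e)^k$. Letting $k\to\infty$ in the bound on $N_{kj}$, we get $B^j(e,e)\le r^j$ almost surely, first for the edges leaving $o$ and then for all edges. Thus every finite subgraph $K$ has $\rho(K)=\limsup_j(\tr\,B_K^j)^{1/j}\le r$. So $\gamma(G)\le r$, and Lemma \ref{l:rise}(ii) gives
\begin{equation}\label{e:Rbd}
R_u(x,y)\le4(1-ur)^{-2},\qquad 0<u<1/r .
\end{equation}

For $0<u<1/r$ set $g(u)=-\sum_{j\ge1}N_ju^j/j$. By \eqref{e:mom} and dominated convergence,
\[
\frac1{v_n}\sum_{|z_i|\le r}\log|1-uz_i|\longrightarrow g(u).
\]
If $|z|\ge1$, then $|1-uz|\ge|u-\mathrm{Re}(1/z)|$, so the negative part of $\log|1-uz|$ has integral at most $2$ over $u\in(0,1)$. The sum of these negative parts over $|z_i|>r$, divided by $v_n$, therefore tends to $0$ in $L^1(0,1)$. Along a further subsequence it tends to $0$ almost everywhere. Thus
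\begin{equation}\label{e:lower}
\liminf_n\frac1{v_n}\log|\det(I-uB_n)|\ge g(u)\qquad\text{for almost every }u\in(0,1/r).
\end{equation}

\noindent{\bf Step 2.} Almost surely, if $G$ contains a cycle, then $\lambda_c(\widetilde G)\le r^2$.

Fix $u<1/r$ and $\ell\ge3$. Mark the vertices of $\widetilde G$ lying above $S_\ell$, and perform bond percolation on $\widetilde G$ with parameter $u^2$. The marked and percolated tree, rooted above $o$, satisfies the mass transport principle. To see this, apply the principle in $G$ to a sum over the non-backtracking walks between two vertices.

Given $G$, the expected number of marked vertices in the cluster of the root is $\sum_{y\in S_\ell}R_{u^2}(o,y)$. This is finite by Lemma \ref{l:lolli} and \eqref{e:Rbd}. Let each vertex whose cluster has a finite, non-zero number of marked vertices divide a unit mass equally among them. The root sends mass at most $1$, so almost surely it receives finite mass. A marked root in an infinite cluster would receive infinite mass. Hence $u^2\le p_c(\widetilde G)$ almost surely on $\{o\in S_\ell\}$, and therefore on $\{S_\ell\ne\emptyset\}$. Now let $u\uparrow1/r$ and use \eqref{e:lyons}.

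\medskip
\noindent{\bf Step 3.} An upper bound for the determinant.

Let $0\le u<1/r$ and put $\widehat H_u=(I+D)^{-1/2}H_u(I+D)^{-1/2}$. On any graph, this is a self-adjoint operator of norm at most $1/(1-u)$. Each $\widehat H_u^{\,j}(o,o)$ is a bounded function of a ball around $o$. So the empirical spectral measure of $\widehat H_u$ on $G_n$ converges weakly to its expected spectral measure at $o$ on $G$. On $G$ we have $\widehat H_u\ge0$, by \eqref{e:Rbd} and Lemma \ref{l:green}(iii). Use \eqref{e:IB} and the bound $\log|t|\le\log(|t|+\eta)$. For every $\eta>0$ we obtain
\begin{equation}\label{e:upper}
\limsup_n\frac1{v_n}\log|\det(I-uB_n)|\le F_\eta(u),
\end{equation}
where
\[
F_\eta(u)=\frac{\bar d}2\log(1-u^2)+\E\log(1+d_o)+\tau\big(\log(\widehat H_u+\eta)\big).
\]
Note that $F_\eta(0)=\E\log(1+\eta(1+d_o))\to0$ as $\eta\downarrow0$.

Expanding the logarithm in a power series and using the trace property, we see that the last term of $F_\eta$ has derivative $\tau(\widehat H_u'(\widehat H_u+\eta)^{-1})$ in $u$. Since $\widehat H_u+\eta\ge\eta$, its inverse is the entrywise limit of the inverses of its finite sections. So Lemma \ref{l:green}(iii) gives
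\[
(\widehat H_u+\eta)^{-1}=(I+D)^{1/2}\,\G_{u,\eta}\,(I+D)^{1/2},
\]
and consequently
\[
F_\eta'(u)=\E\sum_{y\sim o}\Big[\frac{2u\,\G_{u,\eta}(o,o)-(1+u^2)\,\G_{u,\eta}(o,y)}{(1-u^2)^2}-\frac u{1-u^2}\Big].
\]
By mass transport we may replace $2\G_{u,\eta}(o,o)$ by $\G_{u,\eta}(o,o)+\G_{u,\eta}(y,y)$. Integrate from $0$ to $u$ and let $\eta\downarrow0$. Dominated convergence applies by Lemma \ref{l:green}(i) and \eqref{e:Rbd}, and yields
\begin{equation}\label{e:F0}
\lim_{\eta\downarrow0}F_\eta(u)=\int_0^u\E\sum_{y\sim o}\Theta_t(o,y)\,dt,
\end{equation}
where
\[
\Theta_t(x,y)=\frac12\tr\big(M'(t)\,\G_t|_{\{x,y\}}\big)-\frac t{1-t^2}.
\]

\noindent{\bf Step 4.} Computation of $\Theta_t(x,y)$ for $e=(x,y)$ and $0<t<1/r$.

{\bf Case 1.} $G$ contains a cycle. Since $t^{-2}>r^2$, Step 2 and Lemma \ref{l:green}(i) give $\G_t=R_t$. Let $K$ be a finite connected subgraph containing $e$. Then $t\rho(K)<1$, and $R_t^K$ is the inverse of $H_t^K$. Differentiate the logarithm of \eqref{e:IB} for $K$ with respect to $t_e$, at the point where all weights equal $t$. The two orientations of $e$ contribute equally, so
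\[
-2\sum_{j\ge1}B_K^j(e,e)\,t^{j-1}=-\frac{2t}{1-t^2}+\tr\big(M'(t)\,R^K_t|_{\{x,y\}}\big).
\]
Let $K\uparrow G$. By monotone convergence,
\begin{equation}\label{e:case1}
\Theta_t(x,y)=-\sum_{j\ge1}B^j(e,e)\,t^{j-1}.
\end{equation}

{\bf Case 2.} $G$ is a tree. Deleting $\{x,y\}$ leaves two trees $T_x\ni x$ and $T_y\ni y$. Put
\[
\beta_x=1-\G_t^{T_x}(x,x),\qquad\beta_y=1-\G_t^{T_y}(y,y),\qquad\Gamma=\mathrm{diag}(1-\beta_x,\,1-\beta_y).
\]
By Lemma \ref{l:green}(ii), the number $b_t(x,y):=\beta_x\beta_y$ lies in $[0,1)$. It is positive exactly when $\RW_{t^{-2}}$ is transient on both trees.

Restoring the edge adds $M_e(t)$ to the Bethe Hessian. Apply the resolvent identity to finite sections and pass to the limit by Lemma \ref{l:green}(iii). This gives $(I+\Gamma M(t))\,\G_t|_{\{x,y\}}=\Gamma$. Moreover, for $0<w<1$,
\begin{align*}
(1-w^2)\det(I+\Gamma M(w))&=1-w^2+w^2(2-\beta_x-\beta_y)-w^2(1-\beta_x)(1-\beta_y)\\
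&=1-w^2\beta_x\beta_y .
\end{align*}
Take the logarithmic derivative in $w$ at $w=t$, with $\Gamma$ held fixed. The left side gives $2\Theta_t(x,y)$, so
\begin{equation}\label{e:case2}
\Theta_t(x,y)=-\frac{t\,b_t(x,y)}{1-t^2b_t(x,y)}\le-t\,b_t(x,y).
\end{equation}

\noindent{\bf Step 5.} Almost surely, if $G$ is a tree, then $\lambda_c(G)\le r^2$.

On a tree, $B^j(e,e)=0$ for $j\ge1$. So Case 1 contributes exactly $g(u)$ to \eqref{e:F0}. Combining \eqref{e:lower}--\eqref{e:case2}, for almost every $u\in(0,1/r)$,
\[
g(u)\le g(u)-\int_0^ut\;\E\Big[\mathbf 1_{\{G\text{ is a tree}\}}\sum_{y\sim o}b_t(o,y)\Big]dt .
\]
Hence the expectation vanishes for almost every $t\in(0,1/r)$. Fix such a $t$ and put $\lambda=t^{-2}>1$. Almost surely, if $G$ is a tree, none of its edges has two transient sides.

Such a tree is recurrent. Otherwise, the unit current flow from the root to infinity would have finite energy for the conductances $\lambda^{-k}$ at distance $k$. This flow is not carried by a single ray, because $\sum_k\lambda^k=\infty$. So some vertex $x$ has two children $y,y'$ that both receive positive flow, and the subtrees of their descendants are transient. Transience of $\RW_\lambda$ does not depend on the root and passes to larger trees. Thus both sides of $\{x,y\}$ are transient, a contradiction. Letting $t\uparrow1/r$ proves the claim.

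Steps 1, 2 and 5 give $r_*\le r$. \qed

\subsection{Proof of Theorem \ref{thm1} part (ii)}

We first relate the critical bias to the Perron eigenvalues of the finite graphs.

\begin{lem}\label{l:delete}
In the setting of Theorem \ref{thm1}, let $\lambda>1$ and suppose that $\lambda_c(\widetilde G)<\lambda$ almost surely. Then one can delete $o(v_n)$ edges of $G_n$ so that the remaining graph $G_n'$ has $\rho(G_n')<\lambda$.
\end{lem}

\begin{proof}
Call a vertex $x$ {\it good} if there are $L\ge1$ and a set $\Pi_x$ of non-backtracking walks from $x$, of lengths between $1$ and $L$, with two properties. First, every non-backtracking walk of length $L$ from $x$ begins with a member of $\Pi_x$. Second, $\sum_{\omega\in\Pi_x}\lambda^{-|\omega|}\le\frac12$.

By \eqref{e:lyons}, the root of $G$ is almost surely good. Goodness is certified by a finite ball, so all but $o(v_n)$ vertices of $G_n$ are good. Delete the edges at the other vertices.

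Every non-backtracking walk in $G_n'$ is a concatenation of members of the sets $\Pi_x$, followed by a remainder whose length is bounded in terms of $n$. So the sum of $\lambda^{-|\omega|}$ over these walks is at most $C_n\sum_{k\ge0}2^{-k}$, for some finite $C_n$. Hence $\rho(G_n')<\lambda$.
\end{proof}

Now fix $r>s>r_*$ and $j\ge1$.

\medskip
\noindent{\bf Step 1.} Removal of exceptional edges.

Apply Lemma \ref{l:delete} with $\lambda=s^2$. By Lemma \ref{l:rise}(ii) and local convergence, all but $o(v_n)$ vertices $x$ of $G_n$ satisfy
\begin{equation}\label{e:loops}
A_i(x,x)\le4(i+1)s^i,\qquad0\le i\le2j .
\end{equation}
Delete the edges at the other vertices as well. We obtain a graph $K=K_n$, missing $o(v_n)$ edges of $G_n$, such that $\rho(K)<s^2$ and \eqref{e:loops} holds at every vertex. Take $\psi$ from Lemma \ref{l:rise}(i), so that at most $2s^{2a}$ rising walks of length $a$ start at any vertex of $K$.

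\medskip
\noindent{\bf Step 2.} For $l<j$ and each vertex $x$, there are at most $16j^2s^{2l}$ ordered pairs of rising walks of length $l$ from $x$ with a common endpoint.

Let $a$ be the length of the longest common final segment of the two walks. This segment is itself rising. The initial part of the first walk, followed by the reversed initial part of the second, is a non-backtracking walk from $x$ to $x$ of length $2(l-a)$. This closed walk and the final segment determine the pair. So the number of pairs is at most
\[
\sum_{a=0}^lA_{2(l-a)}(x,x)\cdot2s^{2a}\le8(l+1)(2l+1)s^{2l}\le16j^2s^{2l}.
\]

\noindent{\bf Step 3.} If $K$ has $m$ edges, then $\|B_K^j\|_1\le64j^3ms^{j-1}$.

The entry $B_K^j(e,f)$ counts non-backtracking walks $x_0\cdots x_{j+1}$ with first edge $e$ and last edge $f$. Classify them by the first index $i$ at which $\psi$ attains its maximum over $x_1,\dots,x_j$.

Let $U_i(e,e')$ count the non-backtracking walks $x_0\cdots x_i$ with first edge $e$, last edge $e'$, and $\psi(x_l)<\psi(x_i)$ for $1\le l<i$. Let $V_i(f',f)$ count the non-backtracking walks $x_i\cdots x_{j+1}$ with first edge $f'$, last edge $f$, and $\psi(x_l)\le\psi(x_i)$ for $i<l\le j$. Then $B_K^j=\sum_{i=1}^jU_iB_KV_i$.

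Write $B_K=PQ-J$. Here $P(e,x)$ indicates that $e$ ends at $x$, $Q(x,f)$ indicates that $f$ starts at $x$, and $J$ is the permutation matrix that reverses edges. The walks $x_1\cdots x_i$ and $x_jx_{j-1}\cdots x_i$ above are rising. So Step 2 bounds the squared norm of each of the $2m$ rows of $U_iP$, and of each of the $2m$ columns of $QV_i$:
\[
\|U_i\|_2^2\le\|U_iP\|_2^2\le32mj^2s^{2(i-1)},\qquad
\|V_i\|_2^2\le\|QV_i\|_2^2\le32mj^2s^{2(j-i)} .
\]
Therefore
\[
\|U_iB_KV_i\|_1\le\|U_iP\|_2\|QV_i\|_2+\|U_i\|_2\|V_i\|_2\le64mj^2s^{j-1}.
\]
Summing over $i$ proves the claim.

\medskip
\noindent{\bf Step 4.} Conclusion.

Extend $B_K$ by zeros to all directed edges of $G_n$. The matrix $B_n^j-B_K^j$ has rank $o(v_n)$, and its entries lie between $0$ and those of $B_n^j$. By \eqref{e:HS} and Cauchy--Schwarz, its trace norm is $o(v_n)$. Weyl's inequality gives
\[
r^j\,\cN(G_n,r)\le\sum_i|z_i(G_n)|^j\le\|B_n^j\|_1\le64j^3s^{j-1}|E(G_n)|+o(v_n).
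\]
Thus $\limsup_n\cN(G_n,r)/v_n\le32\,\bar d\,j^3(s/r)^j$. Let $j\to\infty$. \qed

\subsection{Proof of Theorem \ref{thm2}}

(i) Every subsequence has a further subsequence that converges locally. By Theorem \ref{thm1}(i), its limit has $\lambda_c(\widetilde G)\le r^2$ almost surely, so Lemma \ref{l:delete} applies along it. This proves the first assertion.

Alon, Hoory and Linial \cite{AHL} showed that a graph with $m$ edges, minimum degree at least $2$ and average degree $d'$ has at least $2m(d'-1)^j$ non-backtracking walks of length $j+1$. Hence $\rho\ge d'-1$. This bound holds for every graph of average degree $d'\ge2$, because deleting a vertex of degree at most $1$ does not lower such an average. Suppose that $1\le r<\sqrt{d-1}$ and $\cN(G_n,r)=o(v_n)$ along a subsequence. Take $\lambda\in(r^2,d-1)$. After the deletion, the average degree is at least $d-o(1)$ and $\rho<\lambda$, a contradiction.

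\medskip
(ii) Write $\rho=\rho(X)$. It is standard that $B_X$ is irreducible, that $\rho>1$, and that $\lambda_c(\widetilde X)=\rho$; see \cite{AFH} and \cite[Section 3.3]{LP}. Every local limit $G$ of covers of $X$ has $\widetilde G=\widetilde X$, so $r_*\ge\sqrt\rho$. If no constant $c$ existed, a convergent sequence of covers with $\cN(G_n,r)/v_n\to0$ would contradict Theorem \ref{thm1}(i).

If $G_n$ has $o(v_n)$ cycles of each length, then every subsequential limit is a tree. So $r_*=\sqrt\rho$, and Theorem \ref{thm1}(ii) applies.

For the converse, pass to a local limit in which the covering map is retained as a mark. By Theorem \ref{thm1}(i), $\gamma(G)\le\sqrt\rho$ almost surely. Suppose that $G$ contains an $\ell$-cycle with positive probability. We derive a contradiction.

\medskip
\noindent{\bf Step 1.} Let $h>0$ satisfy $B_Xh=\rho h$, and lift $h$ to $G$. Consider the Markov chain on directed edges with transition probabilities $B(e,f)h(f)/(\rho h(e))$. Each trajectory of $j$ steps has probability at most a constant times $\rho^{-j}$. By Lemma \ref{l:rise}(ii) with $r=\sqrt\rho$, the chain visits every finite set only finitely often.

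The weights $h(e)h(\bar e)$, where $\bar e$ is the reversal of $e$, are invariant for the chain. By mass transport, giving these weights to the edges leaving $o$ defines a finite stationary measure on edge-rooted marked graphs. We apply Poincar\'e recurrence. For almost every $G$, the chain started on an $\ell$-cycle $C$ almost surely visits $\ell$-cycles infinitely often.

\medskip
\noindent{\bf Step 2.} Fix such $G$ and $C$, and let $G'$ be $G$ with the vertices of $C$ removed. Only finitely many $\ell$-cycles meet $C$. By considering the last exit from $C$, we find an edge $(x,y)$ with $x\in C$ and $y\notin C$ having the following property. With positive probability, the chain started at $(x,y)$ stays in $G'$ from then on and visits $\ell$-cycles of $G'$ infinitely often. Hence
\[
\sum_{w\in S_\ell(G')}R^{G'}_{1/\rho}(y,w)=\infty .
\]
By Lemma \ref{l:lolli}, $R^{G'}_u(y,y)=\infty$ for $u=\rho^{-1/2}$. So there are $u'<u$ and a finite set $\Omega$ of non-trivial non-backtracking walks from $y$ to $y$ in $G'$ such that
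\[
\sum_{\omega\in\Omega}(u')^{|\omega|+\ell+2}>1 .
\]
For $\omega\in\Omega$, form the block that steps from $x$ to $y$, follows $\omega$, steps back to $x$, and goes once round $C$. Different sequences of blocks give different non-backtracking walks, all in one finite subgraph $K$. The sum of $(u')^{\text{length}}$ over them diverges. Thus $\rho(K)\ge1/u'>\sqrt\rho$, which contradicts $\gamma(G)\le\sqrt\rho$. \qed

\section{Non-backtracking spectrum of bouquets of cycles}\label{s:bouquet}

The graph Riemann hypothesis suggests a simpler statement than Theorem \ref{thm2}(i), namely that $|z_2(G)|\ge\sqrt{\rho(G)}-o(1)$ for all large graphs, or at least for those of large girth. We show that this is false. A {\it bouquet} is a union of cycles that share one vertex and are otherwise disjoint.

\begin{thm}\label{thm3}
Let $\varepsilon>0$, $\rho>1+\varepsilon$ and $g\ge3$. There is a sequence of bouquets $Y_N$ of girth at least $g$, with bounded degrees and $|V(Y_N)|\to\infty$, such that
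\[
|\rho(Y_N)-\rho|<\varepsilon\qquad\text{and}\qquad|z_2(Y_N)|<1+\varepsilon .
\]
\end{thm}

The degree bound depends on $\varepsilon$, $\rho$ and $g$. The construction perturbs the Weierstrass factor $(1-w)\exp(\sum_{j<g}w^j/j)$, whose non-constant Taylor coefficients are non-positive. Power series with this sign pattern were used by Kim, Ormes and Roush \cite{KOR} to realize spectra of non-negative integer matrices.

\subsection{The determinant for a bouquet}

Let the bouquet have $a_j$ cycles of length $j$. On the set of oriented cycles, let $J$ be the reversal, and let $\mathbf t$ be diagonal with entry $u^j$ at a cycle of length $j$. Then
\[
\det(I-uB)=\det\big(I-\mathbf t(\mathbf 1\mathbf 1^\top-J)\big),
\]
because both sides equal the Euler product over the primitive cyclic non-backtracking walks. The matrix on the right is a rank-one perturbation of $I+\mathbf tJ$. Hence, for $|u|<1$,
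\begin{equation}\label{e:bouquet}
\det(I-uB)=\prod_j(1-u^{2j})^{a_j}\cdot\Big(1-\sum_j\frac{2a_ju^j}{1+u^j}\Big).
\end{equation}
The vanishing of the last factor is the usual growth equation for a free product, as in \cite[Section 3]{SSSWX}. The eigenvalues of modulus greater than $1$ are the reciprocals of the zeros of this factor in the unit disc, with multiplicity.

\subsection{Proof of Theorem \ref{thm3}}

Fix $s\in(1,1+\varepsilon)$ and put $\theta=(\rho/s-1)/2>0$. Increase $g$ so that
\begin{equation}\label{e:glarge}
2j\le\min(\theta,1)\,s^j\quad\text{and}\quad2\rho j^2s^{-j/2}\le\theta\qquad\text{for all }j\ge g .
\end{equation}
For $j\ge g-1$ let $m_j=\rho^{g-1}s^{j-g+1}$, so that $m_j\ge s^j$.

\medskip
\noindent{\bf Step 1.} Choice of integers $a_j$.

Put $b_j=\rho^j$ for $0\le j<g$. For $j\ge g$ we shall choose $b_j\in[m_j,m_j+2j)$. Define $\phi$, $\Psi$, $E_j$ and $c_j$ by
\[
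\phi(u)=\sum_{j\ge1}\frac{b_ju^j}j,\qquad e^{\phi(u)}=\sum_{j\ge0}E_ju^j,\qquad
\Psi(u)=(1-\rho u)e^{\phi(u)}=1-\sum_{j\ge1}c_ju^j .
\]
Then $E_0=1$ and $E_j\ge0$. The function $\Psi$ is analytic in $|u|<1/s$, where its only zero is a simple zero at $1/\rho$. Define $a_j$ recursively by
\begin{equation}\label{e:aj}
c_j=2\sum_{i\mid j}(-1)^{j/i-1}a_i .
\end{equation}
Let $\delta_j=\rho b_{j-1}-b_j$, which vanishes for $j<g$. Since $-u\Psi'(u)=e^{\phi(u)}\sum_{j\ge1}\delta_ju^j$, we have
\begin{equation}\label{e:cj}
jc_j=\sum_{i=g}^j\delta_iE_{j-i}.
\end{equation}
So $c_j=a_j=0$ for $j<g$. For $j\ge g$, the number $a_j$ equals $-b_j/(2j)$ plus a function of $b_1,\dots,b_{j-1}$. We can therefore choose the $b_j$ in turn, in the stated intervals, so that every $a_j$ is an integer.

\medskip
\noindent{\bf Step 2.} We have $0\le a_j\le c_j$ for all $j$.

By \eqref{e:glarge}, $\theta m_j\le\delta_j\le2\rho m_j$ for $j\ge g$. Put $\sigma_j=\sum_{i=g}^jm_iE_{j-i}$. Then $\sigma_{j+1}\ge s\sigma_j$, and \eqref{e:cj} gives $\theta\sigma_j\le jc_j\le2\rho\sigma_j$. Consequently, for $j\ge g$ and $i\le j/2$,
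\[
0\le c_i\le2\rho\,s^{-j/2}\sigma_j\le\frac{2\rho}\theta\,j\,s^{-j/2}c_j .
\]
If the claim holds for all indices below $j$, then \eqref{e:aj} and \eqref{e:glarge} give
\[
|2a_j-c_j|\le2\sum_{i\le j/2}c_i\le\frac{2\rho}\theta\,j^2s^{-j/2}c_j\le c_j .
\]
The claim follows by induction.

\medskip
\noindent{\bf Step 3.} By Step 2 and \eqref{e:aj},
\[
1-\sum_{j\ge g}\frac{2a_ju^j}{1+u^j}=\Psi(u),
\]
with locally uniform convergence in $|u|<1/s$. Let $Y_N$ have $a_j$ cycles of length $j$ for $g\le j\le L$, and one further cycle of length $N$. As $L,N\to\infty$, the last factor of \eqref{e:bouquet} converges to $\Psi$ uniformly on $|u|\le1/(1+\varepsilon)$. Fix $L$ large. By Rouch\'e's theorem, for all large $N$ this factor has exactly one zero in that disc, and the reciprocal of the zero is within $\varepsilon$ of $\rho$. The maximum degree of $Y_N$ does not depend on $N$. \qed

\appendix
\section{Proof of Lemma \ref{l:green}}\label{s:app}

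First let $G$ be a tree, rooted at $y$. Put $w=u/(1-u^2)$ and
\[
c_x=H_u(x,x)=\frac{\lambda+d_x-1}{\lambda-1},\qquad p(x,x')=\frac{w}{c_x}\,u^{|x'|-|x|}\quad(x'\sim x).
\]
Since $w/u=\lambda/(\lambda-1)$ and $wu=1/(\lambda-1)$, these are the transition probabilities of $\RW_\lambda$ when $x\ne y$. At $y$ they are equal to one another and sum to $1-1/c_y$. So $p$ describes $\RW_\lambda$ killed with probability $1/c_y$ at each visit to the root. In particular,
\begin{equation}\label{e:radial}
\big(H_u\,u^{|\cdot|}\big)(x)=c_xu^{|x|}\Big(1-\sum_{x'\sim x}p(x,x')\Big)=\mathbf 1_{\{x=y\}} .
\end{equation}
For $\eta=0$, the weight of a walk $x=x_0,\dots,x_j=y$ in \eqref{e:green} equals $u^{|x|}c_y^{-1}\prod_{i<j}p(x_i,x_{i+1})$. Summing over walks,
\[
\G_u(x,y)=u^{|x|}\;\mathbb P_x(\text{the walk is eventually killed}).
\]
This probability is positive. It equals $1$ if $\RW_\lambda$ is recurrent, and it is smaller than $1$ if $\RW_\lambda$ is transient. This proves (ii), and also (i) for trees.

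For a general connected graph, fix a lift $\tilde x$ of $x$. Walks lift uniquely and degrees are preserved. Summing over the lifts $\tilde y$ of $y$, we get
\[
\G^G_u(x,y)=\sum_{\tilde y}\G^{\widetilde G}_u(\tilde x,\tilde y),\qquad
R^G_u(x,y)=\sum_{\tilde y}u^{\mathrm{dist}(\tilde x,\tilde y)} .
\]
This proves (i). If $R_u$ is finite, summing \eqref{e:radial} over $\tilde y$ gives $H_uR_u=I$.

Finally, let $U$ be finite and let $\Delta$ be the diagonal part of $(H_u+\eta(I+D))|_U$. This matrix equals $\Delta^{1/2}(I-Z)\Delta^{1/2}$, where $Z$ is symmetric with non-negative entries. The entries of $\Delta^{-1/2}(\sum_jZ^j)\Delta^{-1/2}$ are the sums \eqref{e:green} restricted to walks in $U$, and they are finite by (i). So $Z$ has spectral radius less than $1$. Hence the matrix is positive definite, and its inverse is given by the restricted sums. Monotone convergence completes the proof of (iii). \qed

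\begin{thebibliography}{99}

\bibitem{AGV} M. Ab\'ert, Y. Glasner and B. Vir\'ag. The measurable Kesten theorem. {\it Ann. Probab.} 44 (2016).

\bibitem{AL} D. Aldous and R. Lyons. Processes on unimodular random networks. {\it Electron. J. Probab.} 12 (2007).

\bibitem{AHL} N. Alon, S. Hoory and N. Linial. The Moore bound for irregular graphs. {\it Graphs Combin.} 18 (2002).

\bibitem{AFH} O. Angel, J. Friedman and S. Hoory. The non-backtracking spectrum of the universal cover of a graph. {\it Trans. Amer. Math. Soc.} 367 (2015).

\bibitem{BLS} I. Benjamini, R. Lyons and O. Schramm. Unimodular random trees. {\it Ergodic Theory Dynam. Systems} 35 (2015).

\bibitem{Bor} C. Bordenave. A new proof of Friedman's second eigenvalue theorem and its extension to random lifts. {\it Ann. Sci. \'Ec. Norm. Sup\'er.} 53 (2020).

\bibitem{BLM} C. Bordenave, M. Lelarge and L. Massouli\'e. Nonbacktracking spectrum of random graphs: community detection and nonregular Ramanujan graphs. {\it Ann. Probab.} 46 (2018).

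\bibitem{BZ} C. Bordenave and Y. Zhu. A second eigenvalue lower bound for the directed configuration model. arXiv:2611.07104.

\bibitem{CZ} S. Coste and Y. Zhu. The spectral edge of sparse directed Erd\H{o}s--R\'enyi graphs. arXiv:2609.18369.

\bibitem{GL} I. Gekhtman and A. Levit. Critical exponents of invariant random subgroups in negative curvature. {\it Geom. Funct. Anal.} 29 (2019).

\bibitem{Gri} R. I. Grigorchuk. Symmetrical random walks on discrete groups. In {\it Multicomponent Random Systems}, Dekker, 1980.

\bibitem{KY} H. A. Kierstead and D. Yang. Orderings on graphs and game coloring number. {\it Order} 20 (2003).

\bibitem{KOR} K. H. Kim, N. S. Ormes and F. W. Roush. The spectra of nonnegative integer matrices via formal power series. {\it J. Amer. Math. Soc.} 13 (2000).

\bibitem{L90} R. Lyons. Random walks and percolation on trees. {\it Ann. Probab.} 18 (1990).

\bibitem{LP} R. Lyons and Y. Peres. {\it Probability on Trees and Networks}. Cambridge University Press, 2016.

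\bibitem{McK} T. McKenzie. An Alon--Boppana bound for the non-backtracking operator. arXiv:2609.17529.

\bibitem{SSSWX} Z. Shi, V. Sidoravicius, H. Song, L. Wang and K. Xiang. On spectral radius of biased random walks on infinite graphs. arXiv:1805.01611.

\bibitem{ST} A. A. Terras and H. M. Stark. Zeta functions of finite graphs and coverings, III. {\it Adv. Math.} 208 (2007).

\bibitem{WF} Y. Watanabe and K. Fukumizu. Graph zeta function in the Bethe free energy and loopy belief propagation. {\it Advances in Neural Information Processing Systems} 22 (2009).

\end{thebibliography}
\end{document}
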